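\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}

\begin{document}

\title[Polynomial growth without stable models]
{Birational Maps of Polynomial Degree Growth without Stable Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $2\le p\le d-2$ we construct a birational map of $\P^d$ of zero algebraic entropy, no iterate of which is $p$-stable on any birational model. The obstruction is arithmetic: for every polarization of every model, the $p$-th degrees grow like a power of $n$ with leading coefficient an integer multiple of $1/\pi^2$. In dimension four we compute the degrees exactly. The optimal bound for the error term is equivalent to the Riemann hypothesis.
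\end{abstract}

\maketitle

\section{Introduction}

A dominant rational selfmap $F$ of a smooth complex projective variety $X$ of dimension $d$ acts by pullback on each $H^{p,p}(X)$. It is called \emph{$p$-stable} if $(F^n)^*=(F^*)^n$ on $H^{p,p}(X)$ for all $n\ge1$; see \cite{FS,S}. In that case the degrees
\[
\deg_{p,L}(F^n)=\langle (F^n)^*L^p,\,L^{d-p}\rangle
\]
with respect to an ample line bundle $L$ are governed by a single matrix. The stabilization problem asks when $F$, or an iterate, becomes $p$-stable on some birational model of $X$.

This is always possible for birational surface maps \cite{DF} and for polynomial maps of the plane \cite{FJ}. Favre \cite{Fa} found monomial surface maps for which it is impossible. Monomial maps in higher dimension and codimension are treated in \cite{JW,L,LW}; in particular, Lin \cite{L} classifies the semisimple ones in dimension three. Further obstructions are known for toric surface maps \cite{DL} and skew products \cite{Bi}. Contrary to a conjecture of Bellon and Viallet \cite{BV}, degree sequences need not satisfy linear recurrences \cite{HP,BK}. Their generating series can be non-holonomic \cite{N}, and their exponential growth rates can be transcendental \cite{BDJ,BDJK}.

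All of these counterexamples have exponential degree growth, and they come from irrational or chaotic motion of valuations. This leaves open the maps for which one would most expect a positive answer: those of \emph{zero algebraic entropy}, meaning that $\deg_{1,L}(F^n)$ grows subexponentially. This condition is the usual test for integrability of a difference equation \cite{BV}. Such maps can be stabilized in dimension two \cite{DF}, and by a recent theorem of Hu \cite{Hu} their degrees grow at most polynomially in every dimension.

We show that stabilization nevertheless fails for them, in every intermediate codimension. By a \emph{model} of $\P^d$ we mean a projective variety with at worst quotient singularities, together with a birational map to $\P^d$.

\begin{thm}\label{thm:main}
Let $2\le p\le d-2$ and $\ell=\min(p,d-p)+1$. There is a birational map $F$ of $\P^d$, defined over $\Q$, with $\deg_1(F^n)\asymp n^2$ and with the following properties.
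\begin{enumerate}
\item For every model $X$ and every ample line bundle $L$ on $X$, there is a positive integer $N$ such that
\[
\deg_{p,L}(F^n)\sim \frac{N}{\pi^2}\,n^\ell .
\]
For $(X,L)=(\P^d,\mathcal O(1))$ we have $N=1$.
\item No iterate of $F$ is $p$-stable on any model.
\item For every $(X,L)$, the series $\sum_n\deg_{p,L}(F^n)z^n$ has the unit circle as a natural boundary.
\end{enumerate}
\end{thm}

To our knowledge, these are the first maps of zero entropy shown to have no stable model. They are all built from the map
\begin{equation}\label{eq:f}
f(t,x,u,v)=\Big(t,\ tx,\ u+\frac1{1-x},\ v+u\Big),
\end{equation}
whose degrees can be written down exactly. Let $\varphi$ be Euler's function, and put
\[
S(n)=\sum_{m\le n}\varphi(m)(n-m).
\]

\begin{thm}\label{thm:exact}
Regard $f$ as a birational map of $(\P^1)^4$, polarized by $H=\mathcal O(1,1,1,1)$. For all $n\ge1$,
\begin{align*}
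\deg_{1,H}(f^n)&=6n^2+6n+30,\\
\deg_{2,H}(f^n)&=4S(n)+8n^2+28n+24,\\
\deg_{3,H}(f^n)&=6n^2+24n+30.
\end{align*}
The Riemann hypothesis holds if and only if, for every $\varepsilon>0$,
\[
\deg_{2,H}(f^n)=\frac{4}{\pi^2}\,n^3+8n^2+O(n^{3/2+\varepsilon}).
\]
\end{thm}

The mechanism has no counterpart for monomial maps. The poles of $f^n$ in the torus of $(t,x)$ are the curves $t^kx=1$ for $0\le k<n$. Any two of them meet only over roots of unity, where many others pass as well. The main term of the second degree is the Euler characteristic of the complement of these curves, and so it counts roots of unity by their order. The first and third degrees do not see these points.

An irregular degree sequence on one model does not by itself exclude stability on another. The second half of the proof therefore shows that a change of model multiplies the leading coefficient by a rational number. For this we use the Hodge index theorem, in the spirit of \cite{BFJ,Hu}. The asymptotic formulas in those papers require an exponential gap between consecutive degrees. Here all dynamical degrees equal $1$, and we work with a polynomial gap instead.

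Two questions are not settled here. We do not know whether Theorem~\ref{thm:main} has an analogue for $p=1$ or $p=d-1$. Also, our exponents $\ell$ are integers, so the examples are consistent with Silverman's conjecture on growth exponents \cite[Conjecture~2]{Si} and with its analogue in higher codimension.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:tools} contains the general tools. The degrees of $f$ are computed in Section~\ref{sec:four}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:error} treats the error term and some related maps.

\section{Preliminaries on Degrees}\label{sec:prelim}

\subsection{Nef classes}

Let $X$ be a complex projective variety of dimension $d$. A \emph{nef class} on $X$ will mean the class of a nef line bundle on some normal projective variety birational to $X$. Finitely many such classes can be pulled back to a common smooth model. Hence any $d$ of them have a well-defined intersection number, which is a nonnegative integer. A birational map $F$ acts on nef classes by pullback, preserving bigness and intersection numbers. With this convention,
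\[
\deg_{p,L}(F)=(F^*L)^p\cdot L^{d-p}=\deg_{d-p,L}(F^{-1}).
\]

We use two standard facts; see \cite[Sections 1.6 and 2.2]{Laz}.

\begin{itemize}
\item[(B)] If $a$ is nef and $b$ is big and nef, then $Cb-a$ is big for some $C>0$. Thus $F^{n*}a\cdot\Omega\le C\,F^{n*}b\cdot\Omega$ for every $n\ge 0$ and every product $\Omega$ of $d-1$ nef classes.
\item[(H)] If $\Omega$ is a product of $d-2$ nef classes, then the form $(a,b)\mapsto a\cdot b\cdot\Omega$ has at most one positive eigenvalue. This is the Hodge index theorem.
\end{itemize}

A nonconstant rational function $w$ defines a nef class $[w]=w^*\mathcal O_{\P^1}(1)$. The product $[w_1]\cdots[w_j]$ is represented by a general fiber of $(w_1,\dots,w_j)$. For $j=d$ it is the degree of this map, taken to be $0$ if the map is not dominant.

\subsection{Products of projective lines}

On $(\P^1)^d$ with coordinates $w_1,\dots,w_d$ we always use the polarization $H=\sum[w_i]$. For sets of indices with $|I|=d-p$ and $|J|=p$, let $N_{I,J}(F)$ be the degree of the map $\big((w_i)_{i\in I},(w_j\circ F)_{j\in J}\big)$. Since $[w_i]^2=0$,
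\begin{equation}\label{eq:multi}
\deg_{p,H}(F)=p!\,(d-p)!\sum_{I,J}N_{I,J}(F).
\end{equation}

We say that a sequence $h_n$ of birational maps of $(\P^1)^r$ has \emph{type} $(e_1,\dots,e_r)$, where $e_1\ge\dots\ge e_r$, if
\[
\deg_{i,H}(h_n)\asymp n^{e_1+\dots+e_i}\qquad(1\le i\le r).
\]
The inverses then have type $(-e_r,\dots,-e_1)$. The $i$-th degree of $h_n\times h_n'$ is a combination, with fixed positive coefficients, of the products $\deg_{a,H}(h_n)\deg_{i-a,H}(h'_n)$. So the type of a product is obtained by merging the types of the factors in decreasing order.

\section{Degrees and Stabilization}\label{sec:tools}

\subsection{Stability and the leading coefficient}

Stability forces a linear recurrence for the degrees, as in \cite[Section 3.2]{L}. For polynomial growth this restricts the leading coefficient.

\begin{prop}\label{prop:irr}
Let $F$ be a birational map of a projective variety $X$ with at worst quotient singularities, and let $L$ be an ample line bundle. Suppose that $\deg_{p,L}(F^n)\sim cn^\ell$, where $\ell\ge0$ is an integer and $c>0$ is irrational. Then no iterate of $F$ is $p$-stable on $X$, and $\sum\deg_{p,L}(F^n)z^n$ has the unit circle as a natural boundary.
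\end{prop}

\begin{proof}
For $a\ge1$ let $G_a(z)=\sum_n\deg_{p,L}(F^{an})z^n$. Then
\[
\lim_{z\to1^-}(1-z)^{\ell+1}G_a(z)=\ell!\,a^\ell c\notin\Q .
\]
A rational function with integer Taylor coefficients lies in $\Q(z)$, so $G_a$ is not a rational function. If $F^a$ were $p$-stable, $G_a$ would be rational by the Cayley--Hamilton theorem. Finally, $G_1$ has integer coefficients and radius of convergence $1$, and it is not rational. The last assertion follows from the P\'olya--Carlson theorem \cite{Ca}.
\end{proof}

\subsection{Changing the model}

The following Ptolemy inequality is known in the theory of Lorentzian polynomials; see \cite{HHMWW}. We include the short proof.

\begin{lem}\label{lem:ptolemy}
Let $a,a',b,b'$ be nef classes and let $\Omega$ be a product of $d-2$ nef classes. Write $(xy)=x\cdot y\cdot\Omega$. Then
\[
\Big|\sqrt{(ab)(a'b')}-\sqrt{(ab')(a'b)}\Big|\le\sqrt{(aa')(bb')}.
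\]
\end{lem}

\begin{proof}
Call the three square roots $\alpha,\beta,\gamma$. Let $M$ be the Gram matrix of $a,a',b,b'$ with its diagonal replaced by zeros. The removed entries are nonnegative, so by (H) the matrix $M$ has at most one positive eigenvalue. Its trace is zero, so either $M=0$ or it has exactly one. In both cases $\det M\le0$. On the other hand,
\[
\det M=-(\alpha+\beta+\gamma)(-\alpha+\beta+\gamma)(\alpha-\beta+\gamma)(\alpha+\beta-\gamma).
\]
This would be positive if one of $\alpha,\beta,\gamma$ exceeded the sum of the other two.
\end{proof}

The next proposition describes how the growth of $F^{n*}Q\cdot P$ depends on $P$.

\begin{prop}\label{prop:swap}
Let $F$ be a birational map in dimension $d$, let $H$ be big and nef, and let $c_1,\dots,c_q$ be nef classes, where $1\le q\le d-1$. For $0\le j\le q$ and $0\le i\le d-j$ put
\[
E_j(i)=c_1\cdots c_j\cdot(F^{n*}H)^i\cdot H^{d-i-j}.
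\]
Assume that these numbers are positive. Assume also that for $1\le j\le q$ and $i=q-j+1$,
\begin{equation}\label{eq:gap}
\frac{E_j(i)}{E_j(i-1)}=o\left(\frac{E_{j-1}(i)}{E_{j-1}(i-1)}\right)\qquad(n\to\infty).
\end{equation}
Let $Q$ be a product of $q$ big and nef classes, and let $P,P'$ be products of $d-q$ big and nef classes. Then
\[
\lim_{n\to\infty}\frac{F^{n*}Q\cdot P}{F^{n*}Q\cdot P'}=\frac{c_1\cdots c_q\cdot P}{c_1\cdots c_q\cdot P'}.
\]
\end{prop}

\begin{proof}
Changing one factor at a time, we may assume that $P=b\cdot R$ and $P'=b'\cdot R$. Write $Q=Q_1\cdots Q_q$, and for $0\le j\le q$ set
\[
\Theta_j=c_1\cdots c_j\cdot F^{n*}Q_{j+1}\cdots F^{n*}Q_q,\qquad
\rho_j=\frac{\Theta_j\cdot P}{\Theta_j\cdot P'}.
\]
We must show that $\rho_0/\rho_q\to1$.

Fix $1\le j\le q$ and let $i=q-j+1$. Apply Lemma~\ref{lem:ptolemy} with
\[
a=F^{n*}Q_j,\qquad a'=c_j,\qquad \Omega=c_1\cdots c_{j-1}\cdot F^{n*}Q_{j+1}\cdots F^{n*}Q_q\cdot R.
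\]
By (B), with constants independent of $n$,
\begin{align*}
(ab)&\asymp(ab')\asymp E_{j-1}(i), & (aa')&\asymp E_j(i),\\
(a'b)&\asymp(a'b')\asymp E_j(i-1), & (bb')&\asymp E_{j-1}(i-1).
\end{align*}
So \eqref{eq:gap} says that $(aa')(bb')=o\big((ab')(a'b)\big)$. The lemma gives
\[
\frac{\rho_{j-1}}{\rho_j}=\frac{(ab)(a'b')}{(ab')(a'b)}\longrightarrow1.
\]
Multiplying over $j$ finishes the proof.
\end{proof}

\subsection{Degrees as Euler characteristics}

The following is a version of the formula for the maximum likelihood degree \cite{CHKS,Huh}. That formula is usually stated with general exponents on all factors of $\Phi$. We need exponent one, so we repeat the argument.

\begin{prop}\label{prop:euler}
Let $\Phi$ be a nonzero Laurent polynomial on $T=(\C^*)^r$, and let $U=T\setminus\{\Phi=0\}$. The map
\[
\gamma=\Big(x_1\frac{\partial\log\Phi}{\partial x_1},\dots,x_r\frac{\partial\log\Phi}{\partial x_r}\Big):U\to\C^r
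\]
has degree $(-1)^r\chi(U)$.
\end{prop}

\begin{proof}
Choose a smooth projective compactification $\overline U$ of $U$ that dominates $(\P^1)^r$ and whose boundary $D$ has simple normal crossings. For $\alpha\in\C^r$, the form
\[
\eta_\alpha=d\log\Phi-\sum_i\alpha_i\,d\log x_i
\]
is a section of $\Omega^1_{\overline U}(\log D)$. Its residue along a component $E$ of $D$ is the constant $\ord_E\Phi-\sum\alpha_i\ord_Ex_i$.

If some $\ord_Ex_i$ is nonzero, this residue is nonzero for general $\alpha$. Otherwise the generic point of $E$ maps into $T\setminus U$, and the residue is $\ord_E\Phi>0$. So for general $\alpha$ the section $\eta_\alpha$ has no zero on $D$.

The zeros of $\eta_\alpha$ in $U$ form the fiber $\gamma^{-1}(\alpha)$, which is finite and reduced for general $\alpha$. Their number is therefore the top Chern number of $\Omega^1_{\overline U}(\log D)$. By the logarithmic Gauss--Bonnet formula this equals $(-1)^r\chi(U)$.
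\end{proof}

\section{The Map in Dimension Four}\label{sec:four}

The iterates of the map \eqref{eq:f} are $f^n=(t,x_n,u_n,v_n)$, where
\[
x_n=t^nx,\qquad u_n=u+A_n,\qquad v_n=v+nu+B_n=v+nu_n-D_n,
\]
and
\[
A_n=\sum_{k=0}^{n-1}\frac1{1-t^kx},\qquad
B_n=\sum_{k=0}^{n-1}\frac{n-1-k}{1-t^kx},\qquad
D_n=\sum_{k=0}^{n-1}\frac{k+1}{1-t^kx}.
\]

\subsection{The main term}

\begin{lem}\label{lem:main}
The rational map $(A_n,B_n):(\C^*)^2\dashrightarrow\C^2$ has degree $S(n)$. Moreover $S(n)\sim n^3/\pi^2$.
\end{lem}

\begin{proof}
Let $\Phi=\prod_{k=0}^{n-1}(1-t^kx)$. Then
\[
x\frac{\partial\log\Phi}{\partial x}=n-A_n,\qquad
t\frac{\partial\log\Phi}{\partial t}=\binom n2-(n-1)A_n+B_n .
\]
So $(A_n,B_n)$ differs from the map of Proposition~\ref{prop:euler} by an affine automorphism of $\C^2$. Its degree is therefore $\chi(U)$, where $U=\{\Phi\ne0\}\subset(\C^*)^2$.

Project $U$ to the $t$-line $\C^*$. The fiber over $t$ is $\C^*$ minus the points $t^{-k}$, $0\le k<n$. Its Euler characteristic is $-m$ if $t$ is a root of unity of order $m<n$, and $-n$ otherwise. Since $\chi(\C^*)=0$, only the special fibers contribute, and
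\[
\chi(U)=\sum_{m<n}\varphi(m)(n-m)=S(n).
\]
Finally, $S(n)=\sum_{j<n}\sum_{m\le j}\varphi(m)$, and $\sum_{m\le j}\varphi(m)\sim3j^2/\pi^2$.
\end{proof}

\subsection{The remaining terms}

Consider $G=\sum_{k\in K}\gamma_k/(1-t^kx)$, where $K\subset\{0,\dots,n-1\}$ and all $\gamma_k\ne0$. Fix a general value of one of $t$, $x$, $x_n$. Then $G$ becomes a function of one variable, finite at $0$ and $\infty$. The poles of its terms are simple and pairwise distinct. Counting them gives the degrees $|K|$, $\sum_Kk$ and $\sum_K(n-k)$ respectively. Thus we have the following table of degrees.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & t\text{ fixed} & x\text{ fixed} & x_n\text{ fixed}\\ \hline
A_n,\ D_n & n & \binom n2 & \binom{n+1}2\\
B_n & n-1 & \binom{n-1}2 & \binom{n+1}2-1
\end{array}
\end{equation}

\begin{prop}\label{prop:degrees}
The three formulas for the degrees in Theorem~\ref{thm:exact} hold. The number $N_{I,J}(f^n)$ with $I=J=\{u,v\}$ equals $S(n)$, and all other $N_{I,J}(f^n)$ are $O(n^2)$.
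\end{prop}

\begin{proof}
For $p=1$, the sum in \eqref{eq:multi} adds up the degrees of $t,x_n,u_n,v_n$ in each of the variables $t,x,u,v$. By \eqref{eq:table} it equals
\[
1+(n+1)+\Big(\tbinom n2+n+1\Big)+\Big(\tbinom{n-1}2+n+1\Big)=n^2+n+5.
\]
For $p=3$ we do the same for the inverse map, given by $x=t^{-n}x_n$, $u=u_n-A_n$ and $v=v_n-nu_n+D_n$. This yields
\[
1+(n+1)+\Big(\tbinom{n+1}2+n+1\Big)+\Big(\tbinom{n+1}2+n+2\Big)=n^2+4n+5.
\]
In both cases the factor in \eqref{eq:multi} is $6$.

For $p=2$ we prescribe general values for two of $t,x,u,v$ and two of $t,x_n,u_n,v_n$, and count solutions. We sort the cases by how many of the four prescribed functions are among $u,v,u_n,v_n$.

\emph{At most one.} Three of the functions depend only on $(t,x)$, so there are no solutions.

\emph{Exactly two.} The choices $(u,v;t,x_n)$ and $(t,x;u_n,v_n)$ give one solution each. For given $(t,x)$, each of the pairs $(u,v_n)$, $(v,u_n)$, $(v,v_n)$ determines $u$ and $v$ uniquely, whereas $(u,u_n)$ leaves $v$ free and contributes nothing. The other two functions are $(t,t)$, $(t,x_n)$, $(x,t)$ or $(x,x_n)$, with degrees $0,1,1,n$. The total is $2+3(n+2)=3n+8$.

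\emph{Exactly three.} If $u,v$ are prescribed, then $u_n$ prescribes $A_n$ and $v_n$ prescribes $B_n$. The fourth function is $t$ or $x_n$. By \eqref{eq:table} these four cases give $n^2+3n-2$. If $u_n,v_n$ are prescribed, then $u$ prescribes $A_n$ and $v$ prescribes $D_n$. The fourth function is $t$ or $x$, and these four cases give $n^2+n$.

\emph{All four.} Then $A_n$ and $B_n$ are prescribed, and Lemma~\ref{lem:main} gives $S(n)$.

The sum of all cases is $S(n)+2n^2+7n+6$, and the factor in \eqref{eq:multi} is $4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Since $\deg_{p,L}(F^{-n})=\deg_{d-p,L}(F^n)$, we may assume $p\le d/2$, provided that both $F$ and $F^{-1}$ have quadratic first degrees. Put $k=p-2$ and $m=d-2p$. Let $g(s,y)=(s,sy)$, and define
\[
F=f\times\underbrace{g\times\dots\times g}_{k}\times\mathrm{id}_{(\P^1)^m}
\]
on $(\P^1)^d$, with coordinates $t,x,u,v,\ s_1,y_1,\dots,s_k,y_k,\ z_1,\dots,z_m$. We use the same functions as affine coordinates on $\P^d$. Set
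\[
\beta=[t][x][s_1]\cdots[s_k],\qquad \beta'=\beta\cdot[z_1]\cdots[z_m].
\]
These are products of $p$ and $d-p$ nef classes. We will prove that for every big and nef class $L$,
\begin{equation}\label{eq:general}
\deg_{p,L}(F^n)\sim(L^{d-p}\cdot\beta)\,(L^p\cdot\beta')\,\frac{n^{p+1}}{\pi^2}.
\end{equation}

\subsection{The standard polarization}

Each nonzero $N_{I,J}(F^n)$ is a product of the corresponding numbers for the factors of $F$. For $g^n=(s,s^ny)$, the number with $I=J=\{y\}$ is $n$, and the others are at most $1$. By Proposition~\ref{prop:degrees}, exactly one term of \eqref{eq:multi} has order $n^{k+3}$. It is the term with $J=\{u,v,y_1,\dots,y_k\}$ and $I=J\cup\{z_1,\dots,z_m\}$, and it equals $S(n)n^k$. All other terms are $O(n^{k+2})$. Hence
\begin{equation}\label{eq:standard}
\deg_{p,H}(F^n)\sim p!\,(d-p)!\,\frac{n^{p+1}}{\pi^2}.
\end{equation}
Since $H^{d-p}\cdot\beta=(d-p)!$ and $H^p\cdot\beta'=p!$, this is \eqref{eq:general} for $L=H$.

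\subsection{Types along the invariant fibrations}

We record the types of the iterates of the factors of $F$, and of the maps they induce between general fibers of their invariant fibrations.
\[
\begin{array}{l|l}
f^n & (2,1,-1,-2)\\
f^n\text{ with $t$ fixed} & (1,0,-1)\\
f^n\text{ with $t,x$ fixed} & (0,0)\\
g^n & (1,-1)\\
g^n\text{ with $s$ fixed, or }\mathrm{id}_{\P^1} & (0)
\end{array}
\]
The first line is Proposition~\ref{prop:degrees}. For the second, the first column of \eqref{eq:table} shows that the map and its inverse both have first degree $\asymp n$. The maps in the third line are affine, and the last two lines are immediate. Each of these types is unchanged when the maps are inverted. In particular $\deg_1(F^{\pm n})\asymp n^2$.

\subsection{Arbitrary polarizations}

We apply Proposition~\ref{prop:swap} twice. Each time, $c_1,\dots,c_q$ are classes of coordinates, ordered so that the first $j$ of them define an invariant fibration for every $j$. Then $E_j(i)$ is the $i$-th degree of the induced map between general fibers, and so it is positive. Let $(e_{j,1},e_{j,2},\dots)$ be the type of this map, obtained by merging lines of the table. We have $E_j(i)/E_j(i-1)\asymp n^{e_{j,i}}$, so \eqref{eq:gap} reads
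\begin{equation}\label{eq:gap2}
e_{j,\,q-j+1}<e_{j-1,\,q-j+1}\qquad(1\le j\le q).
\end{equation}

First take the map $F$, with $q=p$ and the coordinates $t,x,s_1,\dots,s_k$. The type of $F^n$ has $p$ positive entries, and fixing each of these coordinates in turn lowers that number by one. So the $j$-th type has exactly $p-j$ positive entries. In \eqref{eq:gap2} the right side is then positive and the left side is not. We conclude that
\begin{equation}\label{eq:first}
\frac{F^{n*}L^p\cdot L^{d-p}}{F^{n*}L^p\cdot H^{d-p}}\longrightarrow\frac{L^{d-p}\cdot\beta}{H^{d-p}\cdot\beta}.
\end{equation}

Next take the map $F^{-1}$, with $q=d-p=p+m$ and the coordinates $z_1,\dots,z_m,t,x,s_1,\dots,s_k$. For $0\le j\le m$, the $j$-th type has $p$ positive entries and $m-j$ zeros, hence exactly $q-j$ nonnegative entries. So for $1\le j\le m$ the right side of \eqref{eq:gap2} is nonnegative and the left side is negative. For $m\le j\le q$, the $j$-th type has exactly $q-j$ positive entries, which gives \eqref{eq:gap2} for $j>m$ as before. Therefore
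\begin{equation}\label{eq:second}
\frac{F^{n*}L^p\cdot H^{d-p}}{F^{n*}H^p\cdot H^{d-p}}
=\frac{(F^{-n})^*H^{d-p}\cdot L^p}{(F^{-n})^*H^{d-p}\cdot H^p}
\longrightarrow\frac{L^p\cdot\beta'}{H^p\cdot\beta'}.
\end{equation}

Multiplying \eqref{eq:standard}, \eqref{eq:first} and \eqref{eq:second} gives \eqref{eq:general}. The numbers $L^{d-p}\cdot\beta$ and $L^p\cdot\beta'$ are positive integers, since they are the degrees of general fibers with respect to a big and nef line bundle. On $\P^d$ these fibers are linear subspaces, so both numbers equal $1$ for $L=\mathcal O(1)$. This proves (1). As $\pi^2$ is irrational, (2) and (3) follow from Proposition~\ref{prop:irr}.\hfill\qed

\section{The Error Term and Related Maps}\label{sec:error}

\subsection{End of the proof of Theorem~\ref{thm:exact}}

By Proposition~\ref{prop:degrees}, it remains to see that the Riemann hypothesis is equivalent to
\begin{equation}\label{eq:RH}
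S(y)=\frac{y^3}{\pi^2}+O(y^{3/2+\varepsilon})\qquad\text{for all }\varepsilon>0.
\end{equation}
This is a classical fact about averages of $\varphi$, and we recall the argument. Define $S(y)$ for real $y\ge1$ by the same sum. It is affine between consecutive integers, so it does not matter whether \eqref{eq:RH} is required for integers or for all real $y$. For $\re s>2$,
\[
\int_1^\infty S(y)\,y^{-s-2}\,dy=\frac{\zeta(s-1)}{s(s+1)\,\zeta(s)}.
\]

If \eqref{eq:RH} holds, then the right side is holomorphic in $\re s>1/2$ apart from the pole at $s=2$. The function $\zeta(s-1)$ has no zeros with $1/2<\re s<1$. Hence $\zeta(s)$ has none there either.

Conversely, assume the Riemann hypothesis and let $0<\varepsilon<1/4$. For $\re s\ge1/2+\varepsilon$ and $\tau=|\operatorname{Im}s|\ge1$, we have $\zeta(s-1)=O(\tau^{1-\varepsilon})$ and $1/\zeta(s)=O(\tau^{\varepsilon/2})$; see \cite[Chapters V and XIV]{T}. So the line of integration in the Mellin inversion formula can be moved to $\re s=1/2+\varepsilon$, where the integral converges absolutely. The only pole crossed is $s=2$, with residue $y^3/(6\zeta(2))=y^3/\pi^2$. This gives \eqref{eq:RH}.\hfill\qed

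\subsection{Two deformations}

The first example shows that the obstruction persists in families of arbitrarily large dimension.

\begin{ex}
Let $a_1,\dots,a_r\in\C^*$ be multiplicatively independent, and replace $1/(1-x)$ in \eqref{eq:f} by $\sum_i1/(1-a_ix)$. The polar curves are now $a_it^kx=1$. Curves with the same $i$ meet over roots of unity, as before. Curves with indices $(i,k)$ and $(j,l)$, where $i\ne j$, meet in $|k-l|$ points. By independence, no third curve passes through such a point. Proposition~\ref{prop:euler} then shows that the main term is
\[
rS(n)+\binom r2\frac{n^3-n}3.
\]
The other terms are still $O(n^2)$, and the types in Section~\ref{sec:proof} are unchanged. So on every model the leading coefficient is a positive integer multiple of $r/\pi^2+r(r-1)/6$, and no iterate is $2$-stable.
\end{ex}

The second example shows where the constant comes from.

\begin{ex}
Replace the first coordinate of \eqref{eq:f} by $at$, where $a\in\C^*$ is not a root of unity. The polar curves become $a^{k(k-1)/2}t^kx=1$. If the curves with indices $k<l<m$ had a common point, we would get $a^{(l-k)(m-l)(m-k)/2}=1$. So there are only double points, and the main term is
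\[
\sum_{0\le k<l<n}(l-k)=\frac{n^3-n}6.
\]
Here the obstruction disappears. At $a=1$ the double points merge, and the leading coefficient is multiplied by $6/\pi^2$, the density of coprime pairs of integers.
\end{ex}

\begin{thebibliography}{HHMWW}

\bibitem[BK]{BK} E. Bedford and K. Kim, \emph{Linear recurrences in the degree sequences of monomial mappings}, Ergodic Theory Dynam. Systems 28 (2008), 1369--1375.

\bibitem[BDJ]{BDJ} J. Bell, J. Diller and M. Jonsson, \emph{A transcendental dynamical degree}, Acta Math. 225 (2020), 193--225.

\bibitem[BDJK]{BDJK} J. Bell, J. Diller, M. Jonsson and H. Krieger, \emph{Birational maps with transcendental dynamical degree}, Proc. London Math. Soc. 128 (2024).

\bibitem[BV]{BV} M. Bellon and C.-M. Viallet, \emph{Algebraic entropy}, Comm. Math. Phys. 204 (1999), 425--437.

\bibitem[Bi]{Bi} R. Birkett, \emph{On the stabilisation of rational surface maps}, arXiv preprint.

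\bibitem[BFJ]{BFJ} S. Boucksom, C. Favre and M. Jonsson, \emph{Degree growth of meromorphic surface maps}, Duke Math. J. 141 (2008), 519--538.

\bibitem[Ca]{Ca} F. Carlson, \emph{\"Uber Potenzreihen mit ganzzahligen Koeffizienten}, Math. Z. 9 (1921), 1--13.

\bibitem[CHKS]{CHKS} F. Catanese, S. Ho\c{s}ten, A. Khetan and B. Sturmfels, \emph{The maximum likelihood degree}, Amer. J. Math. 128 (2006), 671--697.

\bibitem[DF]{DF} J. Diller and C. Favre, \emph{Dynamics of bimeromorphic maps of surfaces}, Amer. J. Math. 123 (2001), 1135--1169.

\bibitem[DL]{DL} J. Diller and J.-L. Lin, \emph{Rational surface maps with invariant meromorphic two-forms}, Math. Ann. 364 (2016), 313--352.

\bibitem[Fa]{Fa} C. Favre, \emph{Les applications monomiales en deux dimensions}, Michigan Math. J. 51 (2003), 467--475.

\bibitem[FJ]{FJ} C. Favre and M. Jonsson, \emph{Dynamical compactifications of $\C^2$}, Ann. of Math. 173 (2011), 211--248.

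\bibitem[FS]{FS} J. E. Forn{\ae}ss and N. Sibony, \emph{Complex dynamics in higher dimension II}, Ann. of Math. Stud. 137 (1995), 135--182.

\bibitem[HP]{HP} B. Hasselblatt and J. Propp, \emph{Degree-growth of monomial maps}, Ergodic Theory Dynam. Systems 27 (2007), 1375--1397.

\bibitem[Hu]{Hu} F. Hu, \emph{Degree growth of rational and meromorphic self-maps}, arXiv:2610.18094.

\bibitem[HHMWW]{HHMWW} D. Huang, J. Huh, M. Micha{\l}ek, B. Wang and S. Wang, \emph{Realizations of homology classes and projection areas}, arXiv preprint, 2025.

\bibitem[Huh]{Huh} J. Huh, \emph{The maximum likelihood degree of a very affine variety}, Compos. Math. 149 (2013), 1245--1266.

\bibitem[JW]{JW} M. Jonsson and E. Wulcan, \emph{Stabilization of monomial maps}, Michigan Math. J. 60 (2011), 629--660.

\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem[L]{L} J.-L. Lin, \emph{On degree growth and stabilization of three dimensional monomial maps}, arXiv:1204.6258.

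\bibitem[LW]{LW} J.-L. Lin and E. Wulcan, \emph{Stabilization of monomial maps in higher codimension}, arXiv:1206.4925.

\bibitem[N]{N} Q.-K. Nguyen, \emph{On the generating series of the degree sequence}, arXiv:2510.06142.

\bibitem[S]{S} N. Sibony, \emph{Dynamique des applications rationnelles de $\P^k$}, Panor. Synth\`eses 8 (1999), 97--185.

\bibitem[Si]{Si} J. H. Silverman, \emph{Dynamical degrees, arithmetic degrees, and canonical heights for dominant rational self-maps of projective space}, arXiv:1111.5664.

\bibitem[T]{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.

\end{thebibliography}

\end{document}
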